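# The Burris–Willard conjecture is false: centralizer clones need arity $k^{k-O(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burris and Willard conjectured in 1987 that every centralizer clone on a set with $k\ge3$ elements is the double centralizer of its $k$-ary part. We disprove this for every $k\ge5$. We also determine the arity needed up to a polynomial factor: for large $k$ it lies between $k^{k-30}$ and $k^{k-1}$.

## 1. Introduction

Let $A$ be a set with $k$ elements. Operations on $A$ have positive finite arity and act on tuples coordinatewise. We write $a^n$ for the constant tuple $(a,\dots,a)$. An $n$-ary operation $f$ and an $m$-ary operation $g$ *commute* if
$$f\bigl(g(r_1,\dots,r_m)\bigr)=g\bigl(f(r_1),\dots,f(r_m)\bigr) \tag{1}$$
for all $r_1,\dots,r_m\in A^n$. Transposing the matrix with rows $r_j$ shows that this relation is symmetric.

The *centralizer* $F^*$ of a set $F$ of operations consists of the operations that commute with every member of $F$. Sets of this form are called *centralizer clones*, or *primitive positive clones*. They are exactly the sets $C$ with $C=C^{**}$.

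Write $C^{(n)}$ for the $n$-ary part of $C$. Following Behrisch [1], let $\operatorname{cdeg}(k)$ be the least $n$ such that every centralizer clone $C$ on a $k$-element set satisfies
$$C=(C^{(n)})^{**},\qquad\text{equivalently}\qquad C^*=(C^{(n)})^*.$$
Burris and Willard [2] proved that a finite set carries only finitely many centralizer clones, so this number exists.

**Conjecture** (Burris and Willard [2, p. 429]). $\operatorname{cdeg}(k)\le k$ for all $k\ge3$.

### Previous results

The following are the best results I know of; see [1] for a survey.

* Post's lattice gives $\operatorname{cdeg}(2)=3$. Daniľčenko's classification of the centralizer clones on three elements gives $\operatorname{cdeg}(3)=3$ (see [4] and the discussion in [1]).
* An example of Daniľčenko [4] gives the lower bound $\operatorname{cdeg}(k)\ge k$ for $k\geq 3$.
* Burris and Willard proved $\operatorname{cdeg}(k)\le 4+k^{k^4-k^3+k^2}$. They also announced the bound $k^k$, for which, according to [1], no proof has appeared.
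* Snow [7] constructed clones $F$ with $(F^{(n)})^{**}\ne F^{**}$ for $n<(k-1)^2$. Behrisch [1] proved that these are not centralizer clones and do not refute the conjecture.

### New results

**Theorem A.** For every $k\ge5$ we have $\operatorname{cdeg}(k)\ge2k-4$. Hence the conjecture fails for every $k\ge5$.

**Theorem B.** For every $k\ge2^{12}$,
$$\operatorname{cdeg}(k)\ \ge\ \bigl(k-12\lceil\log_2k\rceil-13\bigr)^{k-12}.$$

**Theorem C.** For every $k\ge2$ we have $\operatorname{cdeg}(k)\le\max(k^4,k^{k-1})$.

**Corollary.** For all sufficiently large $k$,
$$k^{k-30}\le\operatorname{cdeg}(k)\le k^{k-1}.$$

*Proof.* Put $D=12\lceil\log_2k\rceil+13\le 12\log_2k+25$. Since $D^2=o(k)$,
$$(k-D)^{k-12}\ge k^{k-12}e^{-D-o(1)}\ge e^{-25-o(1)}\,k^{k-12-12/\ln2},$$
and $12/\ln2<17.4$. ∎

Theorem C improves on the announced bound $k^k$ for all $k\ge5$. The case $k=4$ of the conjecture is not decided here, and the constant $30$ is not optimized.

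### Method

Our setting can be described in terms of Lucyshyn-Wright's treatment of commutants [5, §§8–10]. There, an algebra and its commutant are the two faces of one *bifold algebra*. After passing to the double commutant, the operations of either face are exactly the homomorphisms from powers of the other. For a single operation $f$ the two faces are $\{f\}^{**}$ and $\{f\}^*$. We use the following immediate consequence of the definition of the centralizer:

> **(S)** If $h\in\{f\}^{**}$, then every operation that commutes with $f$ commutes with $h$.

We never compute $\{f\}^{**}$. We design $f$ so that the opposite face contains a few prescribed operations, and we show that a homomorphism for those operations needs many variables to reproduce the image of $f$.

Two ideas are borrowed. Applying an operation to the value table of another, as in Lemma 1, is central in Lucyshyn-Wright and McLaren [6]. Indexing the coordinates of a power by all possible columns, as in Section 5, is used by Chen, Madelaine and Martin [3] to study surjective homomorphisms from powers. All proofs below are self-contained.

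## 2. Reduction to a question about images

**Lemma 1.** Let $|A|=k$, and let $0,1,\alpha\in A$ be distinct. Let $f$ be an operation that takes the value $0$ on all tuples over $\{0,1\}$ and satisfies $\alpha\notin\operatorname{im}f$. Then there is $h\in\{f\}^{**}$ of arity $n=\operatorname{cdeg}(k)$ with
$$\operatorname{im}f\subseteq\operatorname{im}h,\qquad \alpha\notin\operatorname{im}h,\qquad h(0^n)=0.$$

*Proof.* For $c\in A^m$, let $\delta_c$ be the $m$-ary operation with value $1$ at $c$ and $0$ elsewhere. Suppose an operation $p$ is $0$ on all tuples over $\{0,1\}$. Then $p(\delta_c(r_1,\dots,r_m))$ is always $0$, so
$$p\text{ commutes with }\delta_c\iff\text{some entry of }c\text{ is not in }\operatorname{im}p. \tag{2}$$

Let $C=\{f\}^{**}$ and let $c$ list the elements of $\operatorname{im}f$. By (2), $\delta_c\notin C^*=(C^{(n)})^*$. Hence some $h\in C^{(n)}$ does not commute with $\delta_c$. In particular, $h$ is not a projection. The constant unary operation $0$ commutes with $f$, so (S) gives $h(0^n)=0$.

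Suppose $\alpha\in\operatorname{im}h$. List $A^n$ as $r_1,\dots,r_M$ and put $c'=(h(r_1),\dots,h(r_M))$. Since $c'$ contains $\alpha$, the operation $\delta_{c'}$ commutes with $f$ by (2), and hence with $h$. Since $h$ is not a projection, no column of the matrix with rows $r_j$ equals $c'$. Therefore
$$0=h(0^n)=h\bigl(\delta_{c'}(r_1,\dots,r_M)\bigr)=\delta_{c'}(c')=1,$$
a contradiction. So $\alpha\notin\operatorname{im}h$.

The unary operation $\delta_\alpha$ commutes with $f$, and hence with $h$. Thus $h(\delta_\alpha(x))=\delta_\alpha(h(x))=0$ for all $x\in A^n$, which says that $h$ is $0$ on $\{0,1\}^n$. Applying (2) to $h$ and $c$ now gives $\operatorname{im}f\subseteq\operatorname{im}h$. ∎

## 3. Proof of Theorem A

Let $k\ge5$, $A=\{0,1,\dots,k-1\}$, $Q=\{2,\dots,k-1\}$ and $\mathbf q=(2,3,\dots,k-1)$. For $x,y\in A^{k-2}$ define
$$
f(x,y)=\begin{cases}
1&\text{if }x=(1,\dots,1)\text{ and }y=\mathbf q,\\
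2&\text{if }x=\mathbf q,\\
3&\text{if }x=(3,\dots,3),\\
0&\text{otherwise.}
\end{cases}
$$
Lemma 1 applies with $\alpha=4$.

We use binary operations $g_1$, $g_2$ and $e_q$ for $q\in Q$. Each sends $(a,c)$ to $a$ under the following condition, and to $0$ otherwise:

* $g_1$: $a\ne1$ or $c=3$;
* $g_2$: $a\ne1$ and $c=3$;
* $e_q$: $a\ne q$, and either $a=3$ or $c=4$.

**These operations commute with $f$.** Let $g$ be one of them. Take rows $r=(x,y)$ and $r'=(x',y')$, and let $v\in\{1,2,3\}$. Each of the equations
$$f(g(r,r'))=v,\qquad g(f(r),f(r'))=v$$
requires $f(r)=v$. Given $f(r)=v$, the first holds exactly when $g$ keeps all entries of $r$ prescribed in case $v$ of the definition of $f$. The second holds exactly when $g$ keeps $v$.

Now $f(r')=3$ if and only if $x'=(3,\dots,3)$, and $f(r')$ is never $4$. So the two equations hold under the same condition, shown in this table:

| | $v=1$ | $v=2$ | $v=3$ |
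|---|---|---|---|
| $g_1$ | $x'=(3,\dots,3)$ | always | always |
| $g_2$ | never | $x'=(3,\dots,3)$ | $x'=(3,\dots,3)$ |
| $e_q$ | never | never | $q\ne3$ |

Both sides of (1) lie in $\{0,1,2,3\}$, so they are equal.

**The arity bound.** Take $h$ of arity $n=\operatorname{cdeg}(k)$ from Lemma 1. By (S), it commutes with $g_1$, $g_2$ and every $e_q$.

If $h(u)\in\{1,2\}$, then every $q\in Q$ occurs in $u$. Otherwise $e_q(u,4^n)=u$. Since $h(4^n)\ne4$, this gives $h(u)=e_q(h(u),h(4^n))=0$, a contradiction.

Choose $u,u'\in A^n$ with $h(u)=1$ and $h(u')=2$. Put $I=\{i:u_i=1\}$. All $k-2$ elements of $Q$ occur in $u$, so $n-|I|\ge k-2$.

Let $w$ be $3$ on $I$ and $0$ elsewhere. Then $g_1(u,w)=u$, so $1=g_1(1,h(w))$, and hence $h(w)=3$. It follows that
$$h(g_2(u',w))=g_2(2,3)=2.$$
Thus every element of $Q$ occurs in $g_2(u',w)$. This tuple is $0$ outside $I$, so $|I|\ge k-2$. Adding the two inequalities gives $n\ge2k-4$. ∎

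## 4. Encoding a relation in an operation

Fix distinct $0,1\in A$, a proper subset $X\subsetneq A\setminus\{0,1\}$, and a family $U$ of maps $A\to X$. For a relation $R\subseteq X^N$, define the *type* of a tuple $x\in A^N$ by
$$\operatorname{tp}_R(x)=\{u\in U: u(x)\in R\}.$$
Let $\mathcal T(R)$ be the set of nonempty types that occur.

**Lemma 2.** Let $|A|=k$, and suppose $R\subseteq X^N$ satisfies:

* **(a)** every tuple in $R$ has at least four distinct entries;
* **(b)** every tuple in $(X\cup\{0,1\})^N$ has empty type;
* **(c)** $|\mathcal T(R)|\le k-4$.

Then there is a relation $R'$ on $X$, of arity at most $\operatorname{cdeg}(k)$, with $\mathcal T(R')=\mathcal T(R)$.

*Proof.* Choose $\alpha\in A\setminus(X\cup\{0,1\})$ and $\omega\in A\setminus\{0,1,\alpha\}$. By (c) there is an injection
$$\gamma:\mathcal T(R)\to A\setminus\{0,1,\alpha,\omega\}.$$
For $c\in A$, put $\theta(c)=T$ if $c=\gamma(T)$ with $T\in\mathcal T(R)$, and $\theta(c)=\emptyset$ otherwise. Set $\gamma(\emptyset)=0$, and define
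$$
f(x)=\begin{cases}
\omega&\text{if }x=\alpha^N,\\
1&\text{if }x\in R,\\
\gamma(\operatorname{tp}_R(x))&\text{otherwise.}
\end{cases}
$$

By (a), a tuple with at most three distinct entries lies outside $R$ and has empty type. So $f$ is $0$ on every such tuple except $\alpha^N$. By (b), tuples in $R$ also have empty type. Consequently
$$\theta(f(x))=\operatorname{tp}_R(x)\qquad\text{for all }x\in A^N. \tag{3}$$
The image of $f$ contains $\omega$ and all $\gamma(T)$, and it omits $\alpha$. Also, $f(x)=\omega$ only for $x=\alpha^N$.

Define binary operations $e$ and $g_u$, for $u\in U$, by
$$
e(a,c)=\begin{cases}\alpha&a=\alpha,\\ \omega&a=\omega,\ c\ne\alpha,\\ 0&\text{otherwise,}\end{cases}
\qquad
g_u(a,c)=\begin{cases}u(c)&a=\alpha,\\ 1&a=\omega,\ u\in\theta(c),\\ 0&\text{otherwise.}\end{cases}
$$

*The operation $e$ commutes with $f$.* For $y,x\in A^N$, the tuple $e(y,x)$ has entries in $\{0,\alpha,\omega\}$. So $f(e(y,x))$ is $\omega$ if $y=\alpha^N$, and $0$ otherwise. The same is true of $e(f(y),f(x))$, because $f$ omits $\alpha$.

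*Each $g_u$ commutes with $f$.* The tuple $g_u(y,x)$ has entries in $X\cup\{0,1\}$. By (b), $f$ sends it to $1$ if it lies in $R$, and to $0$ otherwise. Any coordinate with $y_i\ne\alpha$ produces an entry $0$ or $1$, which is not in $X$. So $f(g_u(y,x))$ is $1$ if $y=\alpha^N$ and $u(x)\in R$, and $0$ otherwise. By (3), the same is true of $g_u(f(y),f(x))$.

Now take $h$ of arity $n=\operatorname{cdeg}(k)$ from Lemma 1. By (S), it commutes with $e$ and all $g_u$. Choose $w$ with $h(w)=\omega$, and put $\mu=e(w,\alpha^n)$. Then $\mu\in\{0,\alpha\}^n$, and
$$h(\mu)=e(\omega,h(\alpha^n))=\omega.$$
The set $I=\{i:\mu_i=\alpha\}$ is nonempty because $h(0^n)=0$.

For $y\in A^I$, let $\widehat y\in A^n$ be its extension by zeros, and put
$$R'=\{y\in X^I:h(\widehat y)=1\}.$$
For $x\in A^n$ and $u\in U$, the extension of $u(x|_I)$ by zeros is $g_u(\mu,x)$. Its value under $h$ is $g_u(\omega,h(x))$, which is $1$ exactly when $u\in\theta(h(x))$. Hence
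$$\operatorname{tp}_{R'}(x|_I)=\theta(h(x)).$$
Every tuple in $A^I$ has the form $x|_I$, and every $\gamma(T)$ is a value of $h$. Therefore $\mathcal T(R')=\mathcal T(R)$. ∎

## 5. Proof of Theorem B

Let $k\ge2^{12}$, and put
$$d=\lceil\log_2k\rceil,\qquad m=k-12,\qquad b=k-12d-13.$$
Then $b\ge2$, $m<2^d$ and $(4d+3)^2\le k$. For $0\le v\le m$, write $v[1],\dots,v[d]$ for the binary digits of $v$.

We construct a relation with at most $m+8$ nonempty types, such that any relation with the same nonempty types has arity at least $b^m$. Of these types, $m$ supply tuples $y_1,\dots,y_m$. The restrictions on the other types force the matrix with rows $y_v$ to contain every column over a $b$-letter alphabet.

### 5.1 The alphabet

Let
$$S=\{\top,t,z\}\sqcup\{(j,p,q):1\le j\le d,\ p,q\in\{0,1\}\}.$$
Think of $t$ and $z$ as true and false, and of $\top$ as a tag. The triples will record the endpoints of an interval in binary. Define a partial product on $S$ by these rules:

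* $\top\top=\top$ and $tt=t$;
* $(j,p,q)(j,q',r)=(j,p,r)$ if $q=q'$, and this product is undefined if $q\ne q'$;
* every other product equals $z$, including products of triples with different first entries.

Let $E\subseteq S^2$ be the domain of the product. Let $E_\top\subseteq E$ consist of the pairs with at least one component $\top$. Then $|S|=4d+3$ and $|E_\top|=8d+5$.

Take a set $B$ of size $b$ and new symbols $\#,\xi,\zeta$. Put
$$X=S\sqcup B\sqcup\{\#\},\qquad A=\{0,1\}\sqcup X\sqcup\{\xi,\zeta\}\sqcup E_\top.$$
Then $|A|=b+12d+13=k$.

Let $\beta:X\to S$ fix $S$ pointwise and send all other letters to $z$. Since $|E|\le k$, we can choose a surjection $\pi:A\to E$ that fixes $E_\top$ pointwise and maps $A\setminus E_\top$ onto $E\setminus E_\top$.

### 5.2 The maps

The family $U$ consists of the following maps $A\to X$.

1. For $1\le v\le m$ and $a\in B$, the map $\lambda_{v,a}$ is given by
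$$\xi\mapsto\top,\qquad (j,0,0)\mapsto\bigl(j,(v-1)[j],v[j]\bigr),\qquad a\mapsto t.$$
It fixes each element of $B\setminus\{a\}$ and sends everything else to $\#$.
2. The map $\sigma_1$ sends $\zeta$ to $\top$, fixes each element of $X\setminus\{\top\}$, and sends everything else to $\#$. Put $\sigma_2=\beta\circ\sigma_1$.
3. The maps $\pi_1,\pi_2,\pi_3$ are defined by $\pi(c)=(\pi_1(c),\pi_2(c))$ and $\pi_3(c)=\pi_1(c)\pi_2(c)$.
4. The map $\nu$ fixes each element of $X\setminus\{t\}$ and sends everything else to $\#$.

Consider the following conditions on a relation on $X$. They depend only on its set of nonempty types.

* **(T1)** For each $1\le v\le m$, the set $\{\lambda_{v,a}:a\in B\}$ occurs as a type.
* **(T2)** Every type containing $\sigma_1$ contains $\sigma_2$.
* **(T3)** Every type containing $\pi_1$ and $\pi_2$ contains $\pi_3$.
* **(T4)** No type contains $\nu$.

### 5.3 The conditions force large arity

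**Lemma 3.** If $R'\subseteq X^n$ satisfies (T1)–(T4), then $n\ge b^m$.

*Proof.* The last three conditions have these consequences.

* If $y\in R'$, then $\beta(y)\in R'$. This follows from (T2), since $\sigma_1$ maps onto $X$.
* If $y,y'\in R'\cap S^n$ and the coordinatewise product $yy'$ is defined, then $yy'\in R'$. This follows from (T3), since $\pi$ maps onto $E$.
* Every $y\in R'$ has an entry $t$. Otherwise $\nu(y)=y\in R'$, contrary to (T4).

By (T1), choose $y_1,\dots,y_m\in A^n$ such that $\lambda_{v,a}(y_v)\in R'$ for all $v$ and $a$. Fix $\tau\in B^m$, and put
$$w_v=\beta\bigl(\lambda_{v,\tau_v}(y_v)\bigr)\in R'\cap S^n.$$
An entry of $w_v$ is $t$ exactly when the corresponding entry of $y_v$ is $\tau_v$. Every triple occurring in $w_v$ has the form $(j,(v-1)[j],v[j])$.

Put $P_1=w_1$ and $P_v=P_{v-1}w_v$. We claim that $P_v$ is defined, lies in $R'\cap S^n$, and contains only triples of the form $(j,0,v[j])$. This is clear for $v=1$. For the induction step, a product could be undefined only where two triples with the same $j$ meet. At such a coordinate it is
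$$\bigl(j,0,(v-1)[j]\bigr)\bigl(j,(v-1)[j],v[j]\bigr)=(j,0,v[j]).$$
At every other coordinate the product is $\top$, $t$ or $z$. This proves the claim.

Thus $P_m\in R'$, so $P_m$ has an entry $t$. A product equals $t$ only if both factors do, so every $w_v$ has entry $t$ at that coordinate. Hence $\tau$ is a column of the matrix with rows $y_1,\dots,y_m$. Since $\tau\in B^m$ was arbitrary, $n\ge b^m$. ∎

### 5.4 The conditions can be met with few types

**Lemma 4.** Some relation $R$ on $X$ satisfies (T1)–(T4) and conditions (a)–(c) of Lemma 2.

*Proof.* Let $N=1+d+b^m$. Write $N$-tuples in three blocks: a first entry, a *header* of length $d$, and entries indexed by $\tau\in B^m$. For $0\le v,w\le m$, define the header
$$\eta(v,w)=\bigl((j,v[j],w[j])\bigr)_{1\le j\le d}.$$
For $1\le v\le m$, put
$$x_v=\bigl(\xi;\ \eta(0,0);\ (\tau_v)_{\tau\in B^m}\bigr).$$
These tuples are distinct. Let
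$$R_1=\{\lambda_{v,a}(x_v):1\le v\le m,\ a\in B\}.$$

For $0\le v<w\le m$ and $\rho:\{v+1,\dots,w\}\to B$, put
$$\langle v,w,\rho\rangle=\bigl(\top;\ \eta(v,w);\ (c_\tau)_{\tau\in B^m}\bigr),$$
where $c_\tau=t$ if $\tau$ extends $\rho$, and $c_\tau=z$ otherwise. Let $R_2$ be the set of these tuples, and let $R=R_1\cup R_2$.

Every tuple in $R$ begins with $\top$, has $d\ge12$ distinct header entries, contains $t$, and omits $\#$. This gives (a). It also gives (T4), because $t$ is not a value of $\nu$. Since $b\ge2$, every tuple in $R_1$ has an entry in $B$, and every tuple in $R_2$ has an entry $z$. In particular, $R\cap S^N=R_2$.

**Condition (T2).** The map $\beta$ fixes each tuple of $R_2$ and sends $\lambda_{v,a}(x_v)$ to $\langle v-1,v,(v\mapsto a)\rangle$. So $\beta(R)\subseteq R$, which gives (T2).

**Condition (T3).** Suppose $\pi_1(x),\pi_2(x)\in R$. Both lie in $R_2$, say
$$\pi_1(x)=\langle v,w,\rho\rangle,\qquad \pi_2(x)=\langle v',w',\rho'\rangle.$$
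Their product is defined, because $\pi$ takes values in $E$. The headers then give $w[j]=v'[j]$ for all $j$, so $w=v'$. Hence $\pi_3(x)=\langle v,w',\rho\cup\rho'\rangle\in R$.

**Counting types.** If $u(x)\in R$, then $u\ne\nu$, and $u$ sends the first entry of $x$ to $\top$. The preimage of $\top$ is $\{\xi\}$ under each $\lambda_{v,a}$, is $\{\zeta\}$ under each $\sigma_i$, and is contained in $E_\top$ under each $\pi_i$. These sets are disjoint from $X\cup\{0,1\}$, which proves (b). A tuple $x$ of nonempty type therefore falls into one of three cases.

*Case 1: $x$ begins with $\zeta$.* Its type is a subset of $\{\sigma_1,\sigma_2\}$ other than $\{\sigma_1\}$. This gives at most $2$ nonempty types.

*Case 2: $x$ begins with an element of $E_\top$.* Its type is a subset of $\{\pi_1,\pi_2,\pi_3\}$ other than $\{\pi_1,\pi_2\}$. This gives at most $6$ nonempty types.

*Case 3: $x$ begins with $\xi$.* Its type consists of maps $\lambda_{v,a}$. Suppose $\lambda_{v,a}(x)\in R$. Since $z$ is not a value of $\lambda_{v,a}$, this tuple lies in $R_1$, say
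$$\lambda_{v,a}(x)=\lambda_{v',a'}(x_{v'}).$$
The only triple with first entry $j$ in the image of $\lambda_{v,a}$ is $(j,(v-1)[j],v[j])$. Comparing headers therefore gives $v'=v$. If $a'\ne a$, the right side contains $a$, which is not a value of $\lambda_{v,a}$. So $a'=a$. Every letter other than $\#$ has at most one preimage under $\lambda_{v,a}$, and hence $x=x_v$.

Thus $\lambda_{v,a}\in\operatorname{tp}_R(x)$ if and only if $x=x_v$. The nonempty types in Case 3 are exactly the $m$ sets in (T1).

Altogether $|\mathcal T(R)|\le m+8=k-4$, which is (c). ∎

Apply Lemma 2 to the relation $R$ of Lemma 4. The resulting relation $R'$ has arity at most $\operatorname{cdeg}(k)$ and satisfies (T1)–(T4). Lemma 3 gives $\operatorname{cdeg}(k)\ge b^m$, which is Theorem B. ∎

## 6. Proof of Theorem C

Like Burris and Willard, we approach homomorphisms $A^n\to A$ through their kernels.

Put $L=\max(k^4,k^{k-1})$. Let $C$ be any clone on $A$, let $f\in C$ be $n$-ary, and let $g\in(C^{(L)})^*$ be $m$-ary. It suffices to show that $f$ and $g$ commute.

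Equation (1) holds whenever the matrix with rows $r_1,\dots,r_m$ has at most $L$ distinct columns. Indeed, identifying the variables of $f$ that correspond to equal columns, and adding dummy variables, produces a member of $C^{(L)}$.

**Step 1: $f(g(r_1,\dots,r_m))$ depends only on $f(r_1),\dots,f(r_m)$.** It suffices to change one row at a time, and we treat the first. Suppose $f(x)=f(y)$, and put
$$x'=g(x,r_2,\dots,r_m),\qquad y'=g(y,r_2,\dots,r_m).$$
Partition the coordinates $i$ according to the quadruple $(x_i,y_i,x'_i,y'_i)$. There are at most $k^4$ classes. Choose a representative of each. Form $\tilde r_j$ by replacing each entry of $r_j$ with its entry at the representative of the same class.

The tuples $x,y,x',y'$ are constant on each class, so
$$g(x,\tilde r_2,\dots,\tilde r_m)=x',\qquad g(y,\tilde r_2,\dots,\tilde r_m)=y'.$$
Both matrices here have at most $k^4$ distinct columns. Therefore
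$$f(x')=g\bigl(f(x),f(\tilde r_2),\dots,f(\tilde r_m)\bigr)
=g\bigl(f(y),f(\tilde r_2),\dots,f(\tilde r_m)\bigr)=f(y').$$

**Step 2: passing to standard rows.** For each $c\in\operatorname{im}f$, choose $s(c)\in A^n$ with $f(s(c))=c$. We can arrange that one of these tuples is constant: fix $a\in A$ and put $s(f(a^n))=a^n$.

Given any rows $r_1,\dots,r_m$, put $s_j=s(f(r_j))$. The $i$-th column of the matrix with rows $s_j$ is determined by the $i$-th entries of the at most $k-1$ other chosen tuples. So this matrix has at most $k^{k-1}$ distinct columns. Using Step 1,
$$f(g(r_1,\dots,r_m))=f(g(s_1,\dots,s_m))=g(f(s_1),\dots,f(s_m))=g(f(r_1),\dots,f(r_m)).$$
Hence $(C^{(L)})^*=C^*$. ∎

**Remark.** This proof applies to all clones, and centralizer clones are clones. So the bounds of the Corollary also hold for the quantity studied by Snow: the least $n$ such that $(F^{(n)})^{**}=F^{**}$ for every clone $F$ on $k$ elements. For large $k$ this raises his lower bound from $(k-1)^2$ to $k^{k-30}$.
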